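\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\De}{\Delta}
\newcommand{\vPhi}{\varPhi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fr}{\mathfrak}
\newcommand{\bd}{\mathbf}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\des}{\operatorname{des}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}
\title[Decompositions of biconvex sets]
{Decompositions of biconvex sets\\ in Kac--Moody root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
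\maketitle

\begin{quotation}
\noindent{\bf Abstract.}
Suppose that the inversion set of an element $w$ of a Coxeter group is the disjoint union of the inversion sets of $u$ and $v$. We prove that the Schubert structure constant $c_{uv}^w$ equals $1$. This determines the Belkale--Kumar product on the full flag variety of every symmetrizable Kac--Moody group. We also prove, for every Coxeter group, the conjecture of Hohlweg and Pons that the number of descents of $w$ is the sum of the numbers of descents of $u$ and $v$. In untwisted affine root systems this additivity extends to infinite real biconvex sets. The proofs rest on the fact that decompositions come in families of four, over which the possible errors cancel.

\noindent{\bf Mathematics Subject Classifications (2020).} 20F55, 17B67, 14M15.

\noindent{\bf Key Words.} biconvex set, descent, Coxeter group, Kac--Moody group, Schubert calculus, Belkale--Kumar product.
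\end{quotation}

\section{Introduction}

Fix a Coxeter system $(W,S)$, where $S=\{s_i\mid i\in\bd I\}$ has finite cardinality $r$, and write $\De_+$ for the positive roots. To $y\in W$ we attach
\[ \vPhi(y):=\{\be\in\De_+\mid y(\be)<0\},\qquad D(y):=\{i\in\bd I\mid s_iy<y\}, \]
and $\des(y):=\sharp D(y)$. (In \cite{I,HP} our $\vPhi(y)$ is indexed by $y^{-1}$, so that left descents become right descents.) Suppose for a moment that $\De_+$ consists of all positive roots, real and imaginary, of a Kac--Moody algebra. A subset $B\subset\De_+$ is {\it biconvex\/} if each of $B$ and $\De_+\setminus B$ contains every root that is a sum of two of its elements. The finite biconvex sets are exactly the sets $\vPhi(y)$ \cite[Theorem 2.6]{I}, and $\des(y)$ counts the roots whose removal leaves $\vPhi(y)$ biconvex. We call $(u,v;w)\in W^3$ a {\it decomposition\/} if
\[ \vPhi(w)=\vPhi(u)\amalg\vPhi(v). \]
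Our aim is to answer two questions about decompositions for all Coxeter groups.

We first describe where the questions come from. Ito \cite{I} and Cellini--Papi \cite{CP} classified the individual biconvex sets of affine root systems. In applications one also needs to know how such sets fit together. For instance, the convex orders behind PBW bases of quantum affine algebras are assembled from splittings of the positive real roots into two biconvex sets \cite{I2}. Splittings of a finite biconvex set govern Schubert calculus. Let $c_{uv}^w$ be the structure constants of the cohomology ring of a flag variety $G/B^+$ in its Schubert basis. Belkale and Kumar \cite{BK} degenerated the cup product to a product $\odot_0$ adapted to the eigenvalue problem; see \cite{BrK} for Kac--Moody groups. For finite-dimensional $G$ they showed that $c_{uv}^w$ survives in $\odot_0$ exactly when $(u,v;w)$ is a decomposition. The surviving constants which equal $1$ index the smallest regular faces of the tensor cone \cite{R}. The first question is whether all of them equal $1$.

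For finite-dimensional $G$ this was conjectured by Dimitrov and Roth, who proved it for the classical groups \cite{DR}, and it was settled by Francone and Ressayre \cite{FR}. One consequence for finite Weyl groups is the identity $\des(w)=\des(u)+\des(v)$. The second question is the conjecture of Hohlweg and Pons \cite{HP} that this identity holds in every Coxeter group; they gave combinatorial proofs in types $A$ and $B$. The argument of \cite{FR} and the recursive description of decompositions in \cite{DGOPW} depend on the combinatorics of finite root systems. To our knowledge, both questions have remained open for infinite groups.

The sections are arranged as follows. In Section 2 we show that every decomposition has three companions, and that certain error terms sum to zero over the four. An inequality valid for all decompositions is therefore an equality. Section 3 fixes notation for Kac--Moody groups. In Section 4 we express $c_{uv}^w$ as a ratio of products of heights. The inequality $c_{uv}^w\geq1$ then forces $c_{uv}^w=1$. In Section 5 we convert this into a statement about the Bruhat order and transfer it to all Coxeter groups. In Section 6 we derive an inequality for descents and obtain the following result. The constants $c_{uv}^w$ and the fundamental weights $\Lambda_i$ for a general Cartan matrix are defined in Section 2.

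\begin{mthm}
Let $(u,v;w)$ be a decomposition in an arbitrary Coxeter system $(W,S)$ of finite rank $r$.
\begin{itemize}
\item[(1)] We have $c_{uv}^w=1$ for every Cartan matrix of $(W,S)$. In particular, this holds for the flag variety of every Kac--Moody group, symmetrizable or not.
\item[(2)] If $x\in W$ satisfies $ux\geq u$, $vx\geq v$ and $wx\leq w$ in the Bruhat order, then $x=1$.
\item[(3)] We have $\des(w)=\des(u)+\des(v)$.
\item[(4)] For a generalized Cartan matrix, the weights
\begin{equation}\label{basis}
u^{-1}\Lambda_i\ \ (i\in D(u)),\qquad v^{-1}\Lambda_i\ \ (i\in D(v)),\qquad w^{-1}\Lambda_i\ \ (i\notin D(w))
\end{equation}
form a basis of $P=\bigoplus_i\mathbb Z\Lambda_i$. The dominant triples $(\lambda,\mu,\nu)\in P^3$ with $u^{-1}\lambda+v^{-1}\mu=w^{-1}\nu$ form a free commutative monoid of rank $2r$.
\end{itemize}
\end{mthm}

For finite Weyl groups, the height formula of Section 4 is due to Belkale and Kumar \cite{BK}. Its proof goes back to Kostant's harmonic forms \cite{Ko}, which were extended to the Kac--Moody case in \cite{Ku1,KK}. Deriving statements like (2)--(4) from (1) is an idea of \cite{FR}, and the generators in (4) are modelled on the rays of Belkale and Kiers \cite{BKi}. Decompositions also occur in Dyer's work on groupoids attached to the weak order \cite{Dy2}. The main new ingredient here is the cancellation in Lemma \ref{four}. Together with the formula of \cite{BK}, it gives a proof of a few lines for the theorem of Francone and Ressayre.

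\section{Definitions and several results}

\begin{defn}
A {\it Cartan matrix\/} $(a_{ij})$ of $(W,S)$ is either a generalized Cartan matrix with Weyl group $(W,S)$, or the matrix $(-2\cos(\pi/m_{ij}))$, where $m_{ij}$ is the order of $s_is_j$. The group $W$ acts on $V:=\bigoplus_i\mathbb R\al_i$ and on $P_{\mathbb R}:=\bigoplus_i\mathbb R\Lambda_i$ by
\[ s_i(\al_j)=\al_j-a_{ij}\al_i,\qquad s_i(\Lambda_j)=\Lambda_j-\delta_{ij}\overline{\al_i}. \]
Here $V\to P_{\mathbb R}$, $\gamma\mapsto\overline\gamma$, is the $W$-equivariant linear map with $\overline{\al_j}=\sum_ia_{ij}\Lambda_i$. An element of $P_{\mathbb R}$ is {\it dominant\/} if its coordinates are non-negative. The real roots are the vectors $y(\al_i)$. For a real root $\be$, let $|\be|$ be the positive one of $\pm\be$.
\end{defn}

Writing $\triangle$ for symmetric difference, we have directly from the definition
\begin{equation}\label{sym}
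\vPhi(yz^{-1})=\{\,|z(\be)|\ :\ \be\in\vPhi(y)\triangle\vPhi(z)\,\}.
\end{equation}
Since $\sharp\vPhi(y)=\ell(y)$, it follows that $(u,v;w)$ is a decomposition if and only if
\begin{equation}\label{len}
\ell(w)=\ell(u)+\ell(v)=\ell(uv^{-1}),\qquad\ell(wu^{-1})=\ell(v),\qquad\ell(wv^{-1})=\ell(u).
\end{equation}
In particular, the notion does not depend on the Cartan matrix.

For a real-valued function $f$ on the positive real roots, set
\[ F(y):=\sum_{\be\in\vPhi(y^{-1})}f(\be),\qquad \df_f(u,v;w):=F(u)+F(v)-F(w). \]
Because of the inverse in the definition of $F$, there is no formal reason for $\df_f$ to vanish on decompositions.

\begin{lem}\label{four}
If $(u,v;w)$ is a decomposition, then so are
\[ (u^{-1},wu^{-1};vu^{-1}),\qquad(wv^{-1},v^{-1};uv^{-1}),\qquad(vw^{-1},uw^{-1};w^{-1}), \]
and the four values of $\df_f$ sum to zero. Hence, if $\df_f\geq0$ on all decompositions in $W$, then $\df_f=0$ on all of them.
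\end{lem}

\begin{proof}
Put $(y_0,y_1,y_2,y_3):=(1,u,v,w)$. For fixed $b$, the three sets $\vPhi(y_a)\triangle\vPhi(y_b)$ with $a\neq b$ are $\vPhi(u)$, $\vPhi(v)$, $\vPhi(w)$ in some order, and $\vPhi(w)$ occurs for $a=3-b$. By \eqref{sym}, the three elements $y_ay_b^{-1}$ form a decomposition. These are the four decompositions in the statement.

Put $\epsilon_{ab}:=-1$ if $a+b=3$, and $\epsilon_{ab}:=1$ otherwise. Using \eqref{sym} again, the sum of the four values is
\[ \sum_{a\neq b}\epsilon_{ab}F(y_ay_b^{-1})
=\sum_a\ \sum_{b\neq a}\epsilon_{ab}\sum_{\be\in\vPhi(y_a)\triangle\vPhi(y_b)}f(|y_a(\be)|). \]
For fixed $a$, the sums over $\vPhi(u)$ and $\vPhi(v)$ cancel the sum over $\vPhi(w)$.
\end{proof}

The next lemma is a known unfolding construction \cite{M,C}. We include the short proof.

\begin{lem}\label{unfold}
There are a Coxeter system $(\widetilde W,\widetilde S)$ of finite rank, with all $m_{ij}\in\{2,3\}$ for $i\neq j$, and an injective homomorphism $\iota\colon W\to\widetilde W$ which maps decompositions to decompositions and satisfies $\iota(x)\leq\iota(y)$ whenever $x\leq y$.
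\end{lem}

\begin{proof}
Choose an even $n>0$ divisible by $m_{ij}-1$ for all finite $m_{ij}$ with $i\neq j$. We define a Coxeter graph on $\bd I\times\{1,\dots,n\}$ with no edges inside a fibre $\{i\}\times\{1,\dots,n\}$. Between the fibres of $i$ and $j$ we put a bipartite graph using all $2n$ vertices. If $m_{ij}<\infty$, it is a disjoint union of paths with $m_{ij}-1$ vertices, taken in pairs with the roles of the two fibres exchanged. If $m_{ij}=\infty$, it is a disjoint union of $4$-cycles. Let $\iota(s_i)$ be the product of the generators in the fibre of $i$.

On a path with $m-1$ vertices, either alternating product of $m$ factors is a reduced expression of the longest element \cite[Ch.~V, \S6, Ex.~2]{Bo}. On a $4$-cycle all alternating products are reduced \cite{Sp}. So $\iota$ is a homomorphism, and
\begin{equation}\label{mult}
\ell(\iota(y))=n\,\ell(y)
\end{equation}
holds on every subgroup $\la s_i,s_j\ra$.

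We prove \eqref{mult} in general by induction on $\ell(y)\geq2$. Let a reduced word of $y$ end in $s_js_i$. Write $y=y'y''$ with $y''\in\la s_i,s_j\ra$ and $y'$ shortest in its coset. As $\ell(y'')\geq2$, the induction hypothesis applies to $y'$, $y's_i$ and $y's_j$. It shows that right multiplication by any generator in the two fibres lengthens $\iota(y')$. Hence $\ell(\iota(y))=\ell(\iota(y'))+\ell(\iota(y''))=n\ell(y)$. The assertions now follow from \eqref{mult}, \eqref{len} and the subword property.
\end{proof}

We finally recall the nil Hecke ring \cite{KK}, \cite[\S11.1]{Ku2}; see \cite{Dy1} for general Coxeter groups. Let $\cQ$ be the fraction field of the symmetric algebra of $V$. Let $\cQ_W$ be the ring with left $\cQ$-basis $\{[y]\}_{y\in W}$ and multiplication $q[y]\,q'[z]=q\,y(q')[yz]$. Set $\partial_i:=\al_i^{-1}([s_i]-1)$. The product $\partial_y$ of the $\partial_i$ along a reduced word of $y$ depends only on $y$. The product $\partial_x\partial_y$ is $\partial_{xy}$ if $\ell(xy)=\ell(x)+\ell(y)$, and is $0$ otherwise. Moreover,
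\begin{equation}\label{nil}
\partial_y\in\Big(\prod_{\be\in\vPhi(y^{-1})}\be\Big)^{-1}[y]+\sum_{x<y}\cQ\,[x],\qquad [y]=\sum_{x\leq y}\xi^x(y)\,\partial_x,
\end{equation}
where $\xi^x(y)$ is a homogeneous polynomial of degree $\ell(x)$. We put $\xi^x(y):=0$ unless $x\leq y$. One has $\xi^1=1$, $\xi^y(y)=\prod_{\be\in\vPhi(y^{-1})}\be$, and
\begin{equation}\label{deg1}
\xi^{s_i}(s_j)=\delta_{ij}\al_i,\qquad \xi^{s_i}(yz)=\xi^{s_i}(y)+y(\xi^{s_i}(z)),\qquad \overline{\xi^{s_i}(y)}=\Lambda_i-y\Lambda_i.
\end{equation}
Functions $g\colon W\to\cQ$ pair with $\cQ_W$ by $\la g,\sum q_y[y]\ra:=\sum q_yg(y)$. Under this pairing the $\xi^x$ are dual to the $\partial_y$.

\begin{defn}
Set $c_{uv}^w:=\la\xi^u\xi^v,\partial_w\ra$, where functions are multiplied pointwise.
\end{defn}

This is a homogeneous polynomial of degree $\ell(u)+\ell(v)-\ell(w)$, and it vanishes if that number is negative. For a generalized Cartan matrix and $\ell(w)=\ell(u)+\ell(v)$, it is the Schubert structure constant of the flag variety \cite{KK}, and it is a non-negative integer \cite{KN}.

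\section{Notation for the symmetrizable Kac--Moody cases}

From here to Proposition \ref{rigidKM}, $\fr g=\fr n^-\oplus\fr h\oplus\fr n^+$ is a complex symmetrizable Kac--Moody algebra with Weyl group $W$. Let $Q_+:=\sum_i\mathbb Z_{\geq0}\al_i$, and write $\tau\geq\sigma$ if $\tau-\sigma\in Q_+$. Choose a real weight $\rho$ with $\la\rho,\al_i^\vee\ra=1$ for all $i$, and set
\[ \sigma(y):=\sum_{\be\in\vPhi(y)}\be=\rho-y^{-1}(\rho). \]
The map $\sigma$ is injective. The facts below can be found in \cite{KP} and \cite[Chapters VI, VII]{Ku2}.

Let $G$ be the minimal Kac--Moody group, with torus $T$, Borel subgroups $B^\pm=TU^\pm$, and real root subgroups $x_\be(\mathbb C)$. Put $x_i:=x_{\al_i}$ and $\fr b:=\fr h\oplus\fr n^+$. Let $\omega$ be the compact antilinear involution, $K\subset G$ its fixed group, and $T_c:=K\cap T$. Let $K_i$ be the compact group generated by $T_c$ and the $i$-th copy of $\mathrm{SU}(2)$. The usual lifts $\dot y$ of the elements $y\in W$ lie in $K$. Each $g\in G$ factors uniquely as $g=kan$, with $k\in K$, $a$ in the positive real part of $T$, and $n\in U^+$.

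The flag variety $X:=G/B^+=K/T_c$ has the cells
\[ C_y:=B^+\dot yB^+/B^+,\qquad C^y:=B^-\dot yB^+/B^+, \]
with closures $X_y=\coprod_{x\leq y}C_x$ and $X^y=\coprod_{x\geq y}C^x$. The variety $X_y$ is projective of dimension $\ell(y)$. The basis $\{\varepsilon^y\}$ of $H^*(X,\mathbb Z)$ is dual to the classes $[X_y]$, and $c_{uv}^w=\la\varepsilon^u\varepsilon^v,[X_w]\ra$ when $\ell(w)=\ell(u)+\ell(v)$.

Identify the tangent space of $X$ at $o:=B^+$ with $\fr g/\fr b\cong\fr n^-$. The group $U_y:=U^-\cap\dot y^{-1}U^+\dot y$ has Lie algebra
\[ \fr n_y:=\bigoplus_{\be\in\vPhi(y)}\fr g_{-\be}, \]
and $\dot y^{-1}C_y=U_y\,o$. The action map $U_y\times\dot y^{-1}C^y\to C^1$ is an isomorphism of ind-varieties. Let $\pr_y\colon C^1\to U_y$ be the resulting projection. Its fibre over $1$ is $\dot y^{-1}C^y$, and its differential at $o$ is the projection $\fr n^-\to\fr n_y$ along the other root spaces.

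\section{The construction of closed invariant forms}

In this section we prove Main Theorem (1) for symmetrizable $\fr g$. Let $\cA$ be the algebra of $\fr h$-invariant alternating multilinear forms on $\fr g$ which vanish when an argument lies in $\fr h$. Let $d$ be its Chevalley--Eilenberg differential. In each degree, $\cA$ is the product over $\sigma\in Q_+$ of the finite-dimensional spaces
\[ \cA_\sigma:=\Big(\big(\textstyle\bigwedge\fr n^-\big)_{-\sigma}\otimes\big(\bigwedge\fr n^+\big)_\sigma\Big)^*. \]
We have $\cA_\sigma\cA_\tau\subset\cA_{\sigma+\tau}$. Bracketing two arguments of opposite signs lowers the total weight of the positive arguments. Hence $d\cA_\sigma\subset\prod_{\tau\geq\sigma}\cA_\tau$, and the component $d_0\colon\cA_\sigma\to\cA_\sigma$ of $d$ is the differential of the direct sum of the Lie algebras $\fr n^-$ and $\fr n^+$.

For a positive real root $\be$, call $e_{-\be}\in\fr g_{-\be}$ {\it normalized\/} if $[e_{-\be},\omega(e_{-\be})]=\be^\vee$. Such a vector is unique up to a factor of modulus $1$. Chevalley generators are normalized, and the operators $\Ad(\dot y)$ carry them to normalized vectors. Let $\theta_\be\in\cA_\be$ be the $2$-form which factors through $\fr g_{-\be}\oplus\fr g_\be$ and restricts to $\pi^{-1}$ times the area form on the plane $\{ze_{-\be}+\omega(ze_{-\be})\mid z\in\mathbb C\}$. The $\theta_\be$ commute and have square zero. Set
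\[ \theta_y:=\prod_{\be\in\vPhi(y)}\theta_\be\in\cA_{\sigma(y)}. \]

\begin{lem}\label{closed}
Let $y\in W$.
\begin{itemize}
\item[(1)] If a wedge of root vectors in $\fr n^+$ is non-zero and has weight $\sigma(y)$, then its roots are the elements of $\vPhi(y)$. Hence $\cA_{\sigma(y)}=\mathbb C\theta_y$.
\item[(2)] There is a closed element $\phi_y\in\theta_y+\prod_{\tau>\sigma(y)}\cA_\tau$ of degree $2\ell(y)$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Let $M$ be the multiset of roots. Real roots occur in $M$ at most once. We have $\sum_{\be\in M\setminus\vPhi(y)}\be=\sum_{\be\in\vPhi(y)\setminus M}\be$. Applying $y$ makes all terms on the left positive and all terms on the right negative. So both sums are empty.

(2) By the theorem of Garland and Lepowsky \cite{GL}, $H_p(\fr n^\pm,\mathbb C)$ is the sum of one-dimensional spaces of weights $\pm\sigma(x)$ with $\ell(x)=p$. By the K\"unneth formula, each complex $(\cA_\tau,d_0)$ has no cohomology in odd degrees.

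Start with $\phi=\theta_y$, which is $d_0$-closed by (1). The components of $d\phi$ in those $\cA_\tau$ with $\tau$ of least height are $d_0$-closed of odd degree, and so are $d_0$-exact. Subtracting primitives from $\phi$ raises this least height. Every correction lies in some $\cA_\tau$ with $\tau>\sigma(y)$, and each $\cA_\tau$ is corrected at most once. The limit is the required element.
\end{proof}

Elements of $\cA$ are $K$-invariant forms on $X$, and we can integrate them over Schubert cells, as in \cite{Ku1}. For a word $\bd i=(i_1,\dots,i_m)$, consider the Bott--Samelson manifold
\[ Z_{\bd i}:=K_{i_1}\times_{T_c}\cdots\times_{T_c}K_{i_m}/T_c \]
with its map $\mu$ to $X$ given by $k=k_1\cdots k_m$. The Maurer--Cartan form $k^{-1}dk$ takes values in a finite-dimensional subspace of $\fr g$. For $\phi\in\cA$, the form $\phi(k^{-1}dk)$ descends to a smooth form $\phi_{\bd i}$ on $Z_{\bd i}$. The map $\phi\mapsto\phi_{\bd i}$ commutes with products and with $d$, and at each point $\phi_{\bd i}$ factors through the differential of $\mu$.

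Let $\phi$ have degree $2m$. If $\bd i$ is not reduced, then $\mu(Z_{\bd i})$ has smaller dimension than $Z_{\bd i}$, so $\phi_{\bd i}=0$. If $\bd i$ is a reduced word of $y$, then $\mu$ is an isomorphism over $C_y$. The integral of $\phi_{\bd i}$ is then an integral over $C_y$, which we denote by $\int_y\phi$. For closed $\phi$ put
\[ [\phi]:=\sum_{\ell(y)=m}\Big(\int_y\phi\Big)\varepsilon^y. \]
The submanifolds $Z_{\bd j}$, for the subwords $\bd j$ of a word $\bd i$, give a basis of the homology of $Z_{\bd i}$. Evaluating on them shows that $\mu^*[\phi]$ is the de Rham class of $\phi_{\bd i}$. Consequently, for closed $\phi,\psi$ of even degrees adding up to $2\ell(w)$,
\begin{equation}\label{ring}
\la[\phi][\psi],[X_w]\ra=\int_w\phi\psi.
\end{equation}

\begin{lem}\label{integral}
Let $y\in W$ and $m=\ell(y)$.
\begin{itemize}
\item[(1)] If $\phi$ has degree $2m$ and its components in the $\cA_\tau$ with $\tau\leq\sigma(y)$ vanish, then $\int_y\phi=0$.
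\item[(2)] We have $\int_y\theta_y=p(y)^{-1}$, where $p(y):=\prod_{\be\in\vPhi(y^{-1})}\la\rho,\be^\vee\ra$.
\end{itemize}
\end{lem}

\begin{proof}
Choose a reduced word of $y$ and parametrize $C_y$ by $g(z)B^+$, where
\[ g(z):=x_{i_1}(z_1)\dot s_{i_1}\cdots x_{i_m}(z_m)\dot s_{i_m},\qquad z\in\mathbb C^m. \]
Thus $\dot y^{-1}g(z)$ runs through $U_y$ as an ordered product of its root subgroups. The vectors $g^{-1}\partial g/\partial z_j$ therefore lie in $\fr n_y$, and their wedge is a wedge $E$ of normalized root vectors.

Write $g=kb$ with $b=an$ as in Section 3. Then $k^{-1}dk\equiv\Ad(b)(g^{-1}dg)$ modulo $\fr b$, and the $\fr n^+$-component of $k^{-1}dk$ is the image of its $\fr n^-$-component under $\omega$. So the density of $\phi$ on $C_y$ is, up to a constant, the value of $\phi$ on $\Ad(b)E\otimes\omega(\Ad(b)E)$, where $\Ad(b)E$ is computed in $\bigwedge^m(\fr g/\fr b)$. Now $\Ad(b)E$ is $a^{-\sigma(y)}E$ plus terms of weights $-\tau$ with $\tau<\sigma(y)$. This proves (1) and gives
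\[ \int_y\theta_y=\int_{\mathbb C^m}a(z)^{-2\sigma(y)}\prod_j\frac{d^2z_j}{\pi}. \]

We evaluate this by the method of Gindikin and Karpelevich. We claim that
\begin{equation}\label{GK}
\int_{\mathbb C^m}a(z)^{-2(\nu+\rho)}\prod_j\frac{d^2z_j}{\pi}=\prod_{\be\in\vPhi(y)}\la\nu,\be^\vee\ra^{-1}
\end{equation}
for every real weight $\nu$ with $\la\nu,\be^\vee\ra>0$ for all $\be\in\vPhi(y)$. Put $i:=i_m$ and $y':=ys_i$. Write $g=g'x_i(z_m)\dot s_i$ and $g'=k'a'x_i(c)n'$, where $n'$ lies in the unipotent radical of the $i$-th minimal parabolic subgroup. With $\zeta:=a'^{\al_i}(z_m+c)$ we have
\[ g\in k'\,x_i(\zeta)\dot s_i\,(\dot s_i^{-1}a'\dot s_i)\,U^+. \]
A computation in $\mathrm{SL}_2$ gives $a=\al_i^\vee\big((1+|\zeta|^2)^{1/2}\big)\,\dot s_i^{-1}a'\dot s_i$. The integral over $z_m$ is therefore
\[ a'^{-2s_i(\nu+\rho)-2\al_i}\int_{\mathbb C}(1+|\zeta|^2)^{-1-\la\nu,\al_i^\vee\ra}\frac{d^2\zeta}{\pi}
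=\frac{a'^{-2(s_i\nu+\rho)}}{\la\nu,\al_i^\vee\ra}. \]
Since $\vPhi(y)=\{\al_i\}\amalg s_i\vPhi(y')$, the claim follows by induction. Finally take $\nu=-y^{-1}\rho$ in \eqref{GK}, and use $\vPhi(y^{-1})=-y\vPhi(y)$.
\end{proof}

\begin{thm}\label{symm}
Let $\fr g$ be symmetrizable and $\ell(w)=\ell(u)+\ell(v)$. Then $c_{uv}^w=0$ unless $\sigma(w)\geq\sigma(u)+\sigma(v)$. If $\sigma(w)=\sigma(u)+\sigma(v)$, then $c_{uv}^w=1$ when $(u,v;w)$ is a decomposition, and $c_{uv}^w=0$ otherwise.
\end{thm}

\begin{proof}
By Lemma \ref{integral}, $[\phi_y]$ is $p(y)^{-1}\varepsilon^y$ plus a combination of classes $\varepsilon^x$ with $\ell(x)=\ell(y)$ and $\sigma(x)>\sigma(y)$. Inverting this finite triangular system, we find closed elements
\[ \psi_y\in p(y)\theta_y+\prod_{\tau>\sigma(y)}\cA_\tau\qquad\text{with}\qquad[\psi_y]=\varepsilon^y. \]
By \eqref{ring}, $c_{uv}^w=\int_w\psi_u\psi_v$. Lemma \ref{integral}(1) now gives the first assertion. If $\sigma(w)=\sigma(u)+\sigma(v)$, it also gives $c_{uv}^w=p(u)p(v)\int_w\theta_u\theta_v$. If $\vPhi(u)$ meets $\vPhi(v)$, then $\theta_u\theta_v=0$. Otherwise $(u,v;w)$ is a decomposition by Lemma \ref{closed}(1), and $\theta_u\theta_v=\theta_w$. Thus, for every decomposition,
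\[ c_{uv}^w=\frac{p(u)\,p(v)}{p(w)}=\exp\df_f(u,v;w),\qquad\text{where }f(\be):=\log\la\rho,\be^\vee\ra. \]
This number is positive, and it is an integer. So $\df_f\geq0$ on all decompositions. By Lemma \ref{four}, $\df_f=0$.
\end{proof}

\noindent{\it Remark.}
The Belkale--Kumar product $\varepsilon^u\odot_0\varepsilon^v$ retains the terms $c_{uv}^w\varepsilon^w$ with $\sigma(w)=\sigma(u)+\sigma(v)$. So it equals $\varepsilon^w$ if $\vPhi(u)$ and $\vPhi(v)$ are disjoint with union $\vPhi(w)$ for some $w$, and it equals $0$ otherwise.

\section{Intersections of Schubert cells}

Fix a decomposition $(u,v;w)$. For $g_1,g_2,g_3\in G$ set
\[ \Gamma(g_1,g_2,g_3):=g_1C^u\cap g_2C^v\cap g_3C_w. \]
A {\it holomorphic family\/} in $G$ will mean a finite product of fixed elements and of holomorphically varying elements of $T$ or of real root subgroups. Such a family moves any Schubert variety holomorphically inside a larger one.

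\begin{lem}\label{persist}
The intersection $\Gamma(g_1,g_2,g_3)$ is transversal at each of its points $F$. If the $g_j$ are varied slightly in holomorphic families, then the new intersection has a point near $F$.
\end{lem}

\begin{proof}
Translating by $G$, we may assume $F=o$. The three cells are then $b_1\dot u^{-1}C^u$, $b_2\dot v^{-1}C^v$ and $b_3\dot w^{-1}C_w$ for some $b_j\in B^+$. Near $o$, the intersection is the fibre over $(1,1)$ of the map
\[ U_w\to U_u\times U_v,\qquad n\mapsto\big(\pr_u(b_1^{-1}b_3n\,o),\ \pr_v(b_2^{-1}b_3n\,o)\big). \]
Its differential at $1$ is an endomorphism of $\fr n_w=\fr n_u\oplus\fr n_v$. An element of $B^+$ acts on $\fr g/\fr b$ by sending $e_{-\be}$ to a non-zero multiple of itself plus terms in the $\fr g_{-\gamma}$ with $\gamma<\be$. So this endomorphism is triangular with respect to height, with non-zero diagonal. The second assertion follows from the implicit function theorem.
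\end{proof}

\begin{lem}\label{one}
For all $g_1,g_2,g_3\in G$, the set $\Gamma(g_1,g_2,g_3)$ has at most one point.
\end{lem}

\begin{proof}
Suppose that it has two. We may assume $g_3=1$. By Lemma \ref{persist}, there are still at least two points after each of the following small perturbations.

Write $g_1$ as a product of elements of $T$ and of root subgroups, and let the factors vary. This gives a family over an irreducible variety which contains both $g_1$ and $1$. The condition $g\in B^+B^-$, that is, $g^{-1}o\in C^1$, is Zariski open, and it holds for $g=1$. Hence we may perturb $g_1$, and likewise $g_2$, into $B^+B^-$. Since $B^-$ preserves $C^u$ and $C^v$, we may then assume $g_1,g_2\in B^+$.

The group $B^+$ acts on $X_w$ through a connected algebraic group, which is a finite product of images of $T$ and of root subgroups. So we may further perturb $(g_1,g_2)$ to a general pair in this group. It acts transitively on each $C_{w'}\subset X_w$. By the product decomposition of Section 3, $C^{y}\cap C_{w'}$ is empty or has pure codimension $\ell(y)$ in $C_{w'}$. By Kleiman's theorem \cite{Kl}, the set $g_1C^{u'}\cap g_2C^{v'}\cap C_{w'}$ is empty whenever $\ell(u')+\ell(v')>\ell(w')$. Therefore
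\[ g_1X^u\cap g_2X^v\cap X_w=\Gamma(g_1,g_2,1), \]
and this set is finite.

The class $\varepsilon^u$ lifts to $H^{2\ell(u)}(X,X\setminus X^u)$, and near $C^u$ the lift is the Thom class defined by $\pr_u$. The same holds for $v$, and translation by $B^+$ acts trivially on $H^*(X)$. Each of the transversal intersection points thus contributes $1$ to $\la\varepsilon^u\varepsilon^v,[X_w]\ra$. So $c_{uv}^w\geq2$, contrary to Theorem \ref{symm}.
\end{proof}

\begin{prop}\label{rigidKM}
Main Theorem {\rm(2)} holds for the Weyl group of a symmetrizable Kac--Moody algebra.
\end{prop}

\begin{proof}
Suppose that $x\neq1$ satisfies the three inequalities. Take $(g_1,g_2,g_3)=(\dot u^{-1},\dot v^{-1},\dot w^{-1})$, $F=o$ and $F'=\dot x\,o$. Then $F\neq F'$ and
\begin{equation}\label{config}
F\in\Gamma(g_1,g_2,g_3),\qquad F'\in g_1C^{u'}\cap g_2C^{v'}\cap g_3C_{w'}
\end{equation}
for some $u'\geq u$, $v'\geq v$ and $w'\leq w$. Among all configurations \eqref{config} with $F\neq F'$ and these three inequalities, choose one with $\ell(u')+\ell(v')-\ell(w')$ minimal.

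Suppose that $u'>u$. Choose a positive real root $\be$ with $u\leq s_\be u'<u'$. After multiplying $g_1$ on the right by an element of $B^-$, we have $F'=g_1\dot u'o$. The group $x_{-\be}(\mathbb C)$ fixes $\dot u'o$, and for $t\neq0$ we have $x_\be(t)\in x_{-\be}(\mathbb C)\,\dot s_\be T\,x_{-\be}(\mathbb C)$. Hence $x_\be(t)\dot u'o\in C^{s_\be u'}$. Replace $g_1$ by $g_1x_\be(-t)$ for a small $t\neq0$. This replaces $u'$ by $s_\be u'$. By Lemma \ref{persist}, we can replace $F$ by a nearby point of the new intersection, which is still different from $F'$. This contradicts minimality.

So $u'=u$, and likewise $v'=v$. If $w'<w$, choose $\be$ with $w'<s_\be w'\leq w$ and argue in the same way, with $B^+$ and $x_{-\be}(t)$ in place of $B^-$ and $x_\be(t)$. So $w'=w$. Now $F$ and $F'$ are two points of $\Gamma(g_1,g_2,g_3)$, contrary to Lemma \ref{one}.
\end{proof}

\begin{thm}\label{rigid}
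Main Theorem {\rm(2)} holds for every Coxeter system of finite rank.
\end{thm}

\begin{proof}
The group $\widetilde W$ of Lemma \ref{unfold} is the Weyl group of a symmetric generalized Cartan matrix. The triple $(\iota(u),\iota(v);\iota(w))$ is a decomposition, and $\iota(x)$ satisfies the corresponding three inequalities. By Proposition \ref{rigidKM}, $\iota(x)=1$. Hence $x=1$.
\end{proof}

\section{Main theorem}

We return to an arbitrary Coxeter system with an arbitrary Cartan matrix. For $z\in W$ and $g\colon W\to\cQ$, define $(z\cdot g)(y):=z(g(z^{-1}y))$. This action is multiplicative, and
\begin{equation}\label{equiv}
\la z\cdot g,[z]A\ra=z\la g,A\ra\qquad(A\in\cQ_W).
\end{equation}

\begin{lem}\label{trans}
Let $x,y,t,z_1,z_2,z_3\in W$, and put $J:=\la(z_1\cdot\xi^x)(z_2\cdot\xi^y),[z_3]\partial_t\ra$.
\begin{itemize}
\item[(1)] In the sum over $W$ defining $J$, an element $q\in W$ can contribute only if $z_1^{-1}q\geq x$, $z_2^{-1}q\geq y$ and $z_3^{-1}q\leq t$.
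\item[(2)] If $\ell(x)+\ell(y)=\ell(t)$, then $J=c_{xy}^t$.
\item[(3)] If $\ell(x)+\ell(y)=\ell(t)+1$, then $J\in V$ and $\overline J=z_1\lambda+z_2\mu-z_3\nu$, where
\[ \lambda:=\sum_{i\in D(x)}c_{s_ix,\,y}^t\Lambda_i,\qquad
\mu:=\sum_{i\in D(y)}c_{x,\,s_iy}^t\Lambda_i,\qquad
\nu:=\sum_{i\notin D(t)}c_{xy}^{s_it}\Lambda_i. \]
\end{itemize}
\end{lem}

\begin{proof}
Part (1) follows from \eqref{nil}. Multiplying the expansion of $[z]$ in \eqref{nil} by $\partial_t$ gives
\[ [z]\partial_t=\partial_t+\sum_{i\notin D(t)}\xi^{s_i}(z)\,\partial_{s_it}+\cdots, \]
where the omitted terms have length at least $\ell(t)+2$. By \eqref{equiv}, the coefficient of $\xi^{x'}$ in $z\cdot\xi^x$ is $z\la\xi^x,[z^{-1}]\partial_{x'}\ra$. Also $z(\xi^{s_i}(z^{-1}))=-\xi^{s_i}(z)$ by \eqref{deg1}. Hence
\[ z\cdot\xi^x=\xi^x-\sum_{i\in D(x)}\xi^{s_i}(z)\,\xi^{s_ix}+\cdots, \]
where the omitted terms have length at most $\ell(x)-2$. Substitute these expansions into $J$, and recall that structure constants of negative degree vanish. This proves (2). In case (3) it gives
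\begin{equation}\label{J}
J=c_{xy}^t-\sum_i\lambda_i\xi^{s_i}(z_1)-\sum_i\mu_i\xi^{s_i}(z_2)+\sum_i\nu_i\xi^{s_i}(z_3),
\end{equation}
where $\lambda_i,\mu_i,\nu_i$ are the coordinates of $\lambda,\mu,\nu$.

For $z_1=z_2=z_3=s_i$, we have $J=s_i(c_{xy}^t)$ by \eqref{equiv}. So \eqref{J} reads
\[ s_i(c_{xy}^t)=c_{xy}^t-(\lambda_i+\mu_i-\nu_i)\al_i. \]
This says that $\overline{c_{xy}^t}=\lambda+\mu-\nu$. For general $z_j$, apply the map $\gamma\mapsto\overline\gamma$ to \eqref{J} and use \eqref{deg1}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Part (2) is Theorem \ref{rigid}. We apply Lemma \ref{trans} with $(z_1,z_2,z_3)=(u^{-1},v^{-1},w^{-1})$.

(1) Take $(x,y,t)=(u,v,w)$. By part (2), only $q=1$ contributes to $J$. Since $z^{-1}\vPhi(z^{-1})=-\vPhi(z)$ for every $z\in W$, we obtain from \eqref{nil}
\[ c_{uv}^w=J=\frac{\prod_{\be\in\vPhi(u)}(-\be)\ \prod_{\be\in\vPhi(v)}(-\be)}{\prod_{\be\in\vPhi(w)}(-\be)}=1. \]

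(3) We use the standard inclusion
\begin{equation}\label{desc}
D(s_iz)\subset D(z)\cup\{i\}\qquad(i\notin D(z)).
\end{equation}
Indeed, if $j\neq i$ lies in $D(s_iz)$, then $s_iz$ has a reduced word beginning with the longest element of $\la s_i,s_j\ra$, so $j\in D(z)$.

Let $i\notin D(u)$, and take $(x,y,t)=(s_iu,v,w)$. A contributing element $q$ satisfies $uq\geq s_iu>u$, $vq\geq v$ and $wq\leq w$. By part (2) there is none, so $J=0$. Lemma \ref{trans}(3) therefore gives a relation
\begin{equation}\label{rel}
u^{-1}\lambda+v^{-1}\mu=w^{-1}\nu.
\end{equation}
Here $\lambda_i=c_{uv}^w=1$, and by \eqref{desc} the other non-zero coordinates of $\lambda$ lie in $D(u)$. The non-zero coordinates of $\mu$ lie in $D(v)$, and those of $\nu$ lie outside $D(w)$. So $u^{-1}\Lambda_i$ is a linear combination of the weights \eqref{basis}.

It follows that the weights \eqref{basis} span $u^{-1}P_{\mathbb R}=P_{\mathbb R}$. Counting them, we get
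\[ \des(u)+\des(v)+r-\des(w)\geq r. \]
Let $f$ be the indicator function of the simple roots, so that $F=\des$. We have shown that $\df_f\geq0$ on every decomposition. By Lemma \ref{four}, $\df_f=0$.

(4) For a generalized Cartan matrix, the coordinates in \eqref{rel} are non-negative integers. So the weights \eqref{basis} generate $P$. By (3) there are $r$ of them, and they form a basis.

Call the coordinates
\[ \lambda_i\ \ (i\notin D(u)),\qquad\mu_i\ \ (i\notin D(v)),\qquad\nu_i\ \ (i\in D(w)) \]
{\it free}. There are $2r$ of them. Since \eqref{basis} is a basis, a solution of \eqref{rel} is determined by its free coordinates. For each free $\lambda_i$ we have found a dominant integral solution in which this coordinate is $1$ and the other free coordinates are $0$. The choices $(x,y,t)=(u,s_iv,w)$ and $(u,v,s_iw)$ do the same for the free $\mu_i$ and $\nu_i$; in the last case apply \eqref{desc} to $z=s_iw$. These $2r$ solutions freely generate the monoid.
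\end{proof}

The conjecture in \cite{HP} allows any number of parts.

\begin{cor}
In any Coxeter group, if $\vPhi(w)=\vPhi(u_1)\amalg\cdots\amalg\vPhi(u_k)$, then $\des(w)=\des(u_1)+\cdots+\des(u_k)$.
\end{cor}

\begin{proof}
All the elements lie in a standard parabolic subgroup of finite rank, so we may assume that $S$ is finite. Call a set of positive real roots closed if it contains every root which is a non-negative combination of two of its elements. A finite set is an inversion set if and only if it and its complement are closed \cite[Lemma 4.1]{Dy2}. The set $\vPhi(u_1)\cup\vPhi(u_2)$ is the intersection of $\vPhi(w)$ with the complements of $\vPhi(u_3),\dots,\vPhi(u_k)$, so it is closed. Its complement is also an intersection of closed sets. Thus it is an inversion set, and we conclude by Main Theorem (3) and induction on $k$.
\end{proof}

We end with infinite biconvex sets. Let $\De$ be an untwisted affine root system, with minimal positive imaginary root $\delta$ and underlying finite root system $\mathring\De$. A biconvex set $B$ is {\it real\/} if it contains no imaginary root. Let $\des(B)$ be the number of $\be\in B$ for which $B\setminus\{\be\}$ is biconvex.

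We use Ito's parametrization \cite[Corollary 5.5, Theorem 6.7]{I} in the following form. Let $\eta$ be a point in the span of $\mathring\De$, and pair it with an affine root through the finite part of that root. Set
\[ R_\eta:=\{\be\in\De_+\mid(\be|\eta)<0\},\qquad \De_+^\eta:=\{\be\in\De_+\mid(\be|\eta)=0\}. \]
The finite biconvex sets in $\De_+^\eta$, defined by considering only sums within $\De_+^\eta$, are the inversion sets of a Coxeter group $W_\eta$ of finite rank. The infinite real biconvex sets are exactly the sets $R_\eta\amalg E$ with $\eta\neq0$ and $E$ a finite biconvex set in $\De_+^\eta$. The sets $R_\eta$ and $\De_+^\eta$ are determined by $R_\eta\amalg E$, and they do not change when it is modified by finitely many roots.

\begin{cor}
Let $B=B_1\amalg B_2$, where all three are real biconvex sets in an untwisted affine root system. Then at most one of $B_1,B_2$ is infinite, and $\des(B)=\des(B_1)+\des(B_2)$.
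\end{cor}

\begin{proof}
Suppose that $B_j\supset R_{\eta_j}$ with $\eta_j\neq0$ for $j=1,2$. Since $\mathring\De$ is irreducible, its roots not orthogonal to $\eta_1$ span the whole space. So there is $\epsilon\in\mathring\De$ with $(\epsilon|\eta_1)<0$ and $(\epsilon|\eta_2)\neq0$. Then $\delta+\epsilon\in B_1$, and $B_2$ contains $\delta+\epsilon$ or $\delta-\epsilon$. The first case contradicts disjointness, and the second gives $2\delta\in B$. Hence we may assume that $B_2$ is finite. By Main Theorem (3), we may also assume that $B$ is infinite.

Then $B=R_\eta\amalg E$ and $B_1=R_\eta\amalg E_1$ with the same $\eta$, and $E=E_1\amalg B_2$. The set $B_2$ is biconvex in $\De_+^\eta$, so this is a decomposition in $W_\eta$. By the parametrization, $\des(B)$ and $\des(B_1)$ are the numbers of descents of $E$ and $E_1$ in $W_\eta$.

It remains to see that the same holds for $B_2$. A subset of $\De_+^\eta$ which is biconvex in $\De_+$ is biconvex in $\De_+^\eta$. Conversely, let $B'\subset B_2$ be biconvex in $\De_+^\eta$. It clearly contains every root which is a sum of two of its elements. If $\be+\gamma\in B'$ with $\be,\gamma\in\De_+$, then one of $\be,\gamma$ lies in $B_2$. Hence both lie in $\De_+^\eta$, and one of them lies in $B'$. So $B'$ is biconvex in $\De_+$. The assertion now follows from Main Theorem (3) for $W_\eta$.
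\end{proof}

\begin{thebibliography}{99}
\bibitem{BKi} P.~Belkale and J.~Kiers, Extremal rays in the Hermitian eigenvalue problem for arbitrary types, Transform. Groups 25 (2020).
\bibitem{BK} P.~Belkale and S.~Kumar, Eigenvalue problem and a new product in cohomology of flag varieties, Invent. Math. 166 (2006).
\bibitem{Bo} N.~Bourbaki, Groupes et alg\`ebres de Lie, Chapitres IV--VI, Hermann, 1968.
\bibitem{BrK} M.~Brown and S.~Kumar, A study of saturated tensor cone for symmetrizable Kac--Moody algebras, Math. Ann. 360 (2014).
\bibitem{CP} P.~Cellini and P.~Papi, The structure of total reflection orders in affine root systems, J. Algebra 205 (1998).
\bibitem{C} J.~Crisp, Injective maps between Artin groups, in: Geometric Group Theory Down Under, de Gruyter, 1999.
\bibitem{DGOPW} I.~Dimitrov, C.~Gigliotti, E.~Ossip, C.~Paquette and D.~Wehlau, Inversion sets and quotient root systems, arXiv preprint, 2023.
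\bibitem{DR} I.~Dimitrov and M.~Roth, Intersection multiplicity one for classical groups, Transform. Groups 24 (2019).
\bibitem{Dy1} M.~Dyer, The nil Hecke ring and Deodhar's conjecture on Bruhat intervals, Invent. Math. 111 (1993).
\bibitem{Dy2} M.~Dyer, On the weak order of Coxeter groups, Canad. J. Math. 71 (2019); arXiv:1108.5557.
\bibitem{FR} L.~Francone and N.~Ressayre, Intersection multiplicity one for the Belkale--Kumar product in $G/B$, arXiv preprint, 2023.
\bibitem{GL} H.~Garland and J.~Lepowsky, Lie algebra homology and the Macdonald--Kac formulas, Invent. Math. 34 (1976).
\bibitem{HP} C.~Hohlweg and V.~Pons, A conjecture on descents, inversions and the weak order, arXiv preprint, 2024.
\bibitem{I} K.~Ito, Parametrizations of infinite biconvex sets in affine root systems, arXiv preprint, 1999; Hiroshima Math. J. 35 (2005). Statement numbers refer to the preprint.
\bibitem{I2} K.~Ito, The classification of convex orders on affine root systems, Comm. Algebra 29 (2001).
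\bibitem{KP} V.~G.~Kac and D.~H.~Peterson, Defining relations of certain infinite dimensional groups, Ast\'erisque, hors s\'erie (1985).
\bibitem{Kl} S.~L.~Kleiman, The transversality of a general translate, Compositio Math. 28 (1974).
\bibitem{Ko} B.~Kostant, Lie algebra cohomology and generalized Schubert cells, Ann. of Math. 77 (1963).
\bibitem{KK} B.~Kostant and S.~Kumar, The nil Hecke ring and cohomology of $G/P$ for a Kac--Moody group $G$, Adv. Math. 62 (1986).
\bibitem{Ku1} S.~Kumar, Geometry of Schubert cells and cohomology of Kac--Moody Lie-algebras, J. Differential Geom. 20 (1984).
\bibitem{Ku2} S.~Kumar, Kac--Moody Groups, their Flag Varieties and Representation Theory, Progr. Math. 204, Birkh\"auser, 2002.
\bibitem{KN} S.~Kumar and M.~V.~Nori, Positivity of the cup product in cohomology of flag varieties associated to Kac--Moody groups, Internat. Math. Res. Notices (1998).
\bibitem{M} B.~M\"uhlherr, Coxeter groups in Coxeter groups, in: Finite Geometry and Combinatorics, Cambridge Univ. Press, 1993.
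\bibitem{R} N.~Ressayre, Geometric invariant theory and the generalized eigenvalue problem, Invent. Math. 180 (2010).
\bibitem{Sp} D.~E.~Speyer, Powers of Coxeter elements in infinite groups are reduced, Proc. Amer. Math. Soc. 137 (2009).
\end{thebibliography}
\end{document}
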